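\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\title{Poisson statistics of phase shifts at all large energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every surface in certain finite dimensional families of surfaces of revolution with a cylindrical end, we show that the pair correlation measure of the phase shifts has the Poisson limit as the energy tends to infinity through all real values. For almost every surface in the corresponding infinite dimensional families, the phase shifts converge to a Poisson process, so their spacings are exponentially distributed. The surfaces can be smooth, or even real analytic.
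\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Berry and Tabor \cite{BT} predicted that, on the scale of the mean spacing, the spectrum of a typical integrable system looks like a Poisson process. Most rigorous results concern the pair correlation: see \cite{Sa}, \cite{EMM}, \cite{KMW} for flat tori and \cite{RS}, \cite{Ze} for quantum maps. Smilansky made the same prediction for the phase shifts of a surface of revolution with a cylindrical end. Zelditch and Zworski \cite{ZZ} confirmed it for the pair correlation, for almost all members of two-parameter families of surfaces with a conic tip, along sparse sequences of energies. In this paper we use larger families to remove the restrictions on the energy and on the tip, and to obtain the spacing distribution itself.

As in \cite[Sect.~5]{ZZ}, a surface is described by a positive function $F$ on $[0,\infty)$, which we call its \emph{profile} (see Sect.~2). The metric is
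\begin{equation}\label{metric}
dr^2+a(r)^2d\theta^2,\qquad r=\int_0^yF(y')\,dy',\qquad a=y(1+y^2)^{-1/2}.
\end{equation}
At energy $\lambda^2$ the scattering matrix acts on $e^{\pm ik\theta}$, $0\le k<\lambda$, by $e^{2\pi i\delta_k(\lambda)}$. For $0<\epsilon<\frac12$ let $M_\epsilon$ be the number of integers $k$ with $\epsilon<k/\lambda<1-\epsilon$. The pair correlation measure is
\[
\rho^\epsilon_\lambda(f)=\frac1{M_\epsilon}\sum_{\epsilon<j/\lambda,\,k/\lambda<1-\epsilon}\ \sum_{m\in\Z}
f\big(M_\epsilon(\delta_j(\lambda)-\delta_k(\lambda)+m)\big).
\]
Following \cite[Sect.~4]{ZZ} we take only $k>0$; counting both signs would double the atom at $0$. The theorem of \cite{ZZ} concerns profiles $-2\alpha-\beta G$, with $G$ a symbol of order $-2$ subject to a convexity condition. It states that $\rho^\epsilon_{\lambda_m}(f)\to f(0)+\int f$ for almost every $(\alpha,\beta)$, provided that $\sum_m\lambda_m^{-1}\log^3\lambda_m<\infty$. This excludes even $\lambda_m=m$.

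We start from an arbitrary profile $F$ and put
\begin{equation}\label{family}
F_t=F+\sum_{n\ge1}t_nG_n,\qquad G_1=\frac{y^2}{1+y^2},\qquad G_n=\frac{y^2}{(1+y^2)^{1+n/2}}\quad(n\ge2).
\end{equation}

\begin{thm}\label{t1}
Let $F$ be a profile and $D\ge3\cdot10^5$. For almost every $t\in\R^D$ such that $F_t$ is a profile, the phase shifts of $F_t$ satisfy
\begin{equation}\label{pc}
\lim_{\lambda\to\infty}\rho_\lambda^\epsilon(f)=f(0)+\int_\R f(x)\,dx,\qquad f\in\mathcal S(\R),\quad 0<\epsilon<\tfrac12,
\end{equation}
the limit being taken over all real $\lambda$.
\end{thm}

With infinitely many parameters we obtain the whole local distribution, and no cutoff in $k$ is needed.

\begin{thm}\label{t2}
Let $F$ be a profile. Let $\tau_n>0$ satisfy $\sum\tau_n<\inf F$ and $\tau_n=O(n^{-A})$ for every $A$, and let $t_n$ be independent and uniformly distributed in $[-\tau_n,\tau_n]$. Almost surely, the $M=\lceil\lambda\rceil$ phase shifts $\delta_k(\lambda)\in\R/\Z$, $0\le k<\lambda$, of $F_t$ have the following properties as $\lambda\to\infty$ through all real values.

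{\rm(i)} For disjoint bounded intervals $A_1,\dots,A_q$ and integers $m_1,\dots,m_q\ge0$,
\[
\meas\big\{\omega\in\R/\Z:\ \#\{k:\delta_k\in\omega+A_i/M\}=m_i\text{ for all }i\big\}
\longrightarrow\prod_{i=1}^qe^{-|A_i|}\frac{|A_i|^{m_i}}{m_i!}.
\]

{\rm(ii)} For every $L>0$, the proportion of the gaps between neighbouring phase shifts which exceed $L/M$ tends to $e^{-L}$.
\end{thm}

No convexity is assumed, and the perturbations preserve smoothness at the tip. For $F=1$ and $\tau_n=2^{-n-1}$ all the surfaces are real analytic.

Theorem \ref{t1} gives \eqref{pc} almost everywhere in the two-parameter family $-2\alpha-\beta G$ for almost every $G$ (see the Remark in Sect.~6). One cannot have this for every $G$: Proposition \ref{counter} exhibits a two-parameter family to which the estimates of \cite{ZZ} apply, but in which \eqref{pc} fails on a set of positive measure. We have not tried to optimize $D$. We do not remove the cutoff in Theorem \ref{t1}, and Theorem \ref{t2} asserts convergence in distribution, not convergence of the higher correlation functions.

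The closest other results concern the eigenphases $\alpha N\phi(k/N)+\beta k$ of quantum maps. There the restriction to sparse sequences has been removed after averaging over $N$, by Zelditch \cite{Ze} for polynomial $\phi$, and by Marklof and Yesha \cite{MY} for quadratic $\phi$ under Diophantine conditions. Later work on phase shifts, such as \cite{DGHH} and \cite{CU}, concerns equidistribution. A Poisson law for lattice points near a random curve was proved by Sinai \cite{Si} and Major \cite{Ma} (see also \cite{Mi}), for curves which are not twice differentiable. Lutsko, Rome and Technau \cite{LRT} show that the gap distribution of $\alpha n^d$ mod $1$ is almost surely close to exponential when $d$ is large.

The variance estimate of \cite{ZZ} bounds the measure of the bad parameters at a given energy by $\lambda^{-1}\log^3\lambda$, and it is sharp up to logarithms. To cover all real energies we need a bound $\lambda^{-2-c}$. We obtain it separately for nearby angular momenta (Sect.~4) and for separated ones (Sect.~5). The linear dependence of the leading part of $\delta_k$ on $F$ is the key observation of \cite{ZZ}. The division into concentrated and transversal cases is in the spirit of \cite{BG}, the choice of scale in Sect.~4 is a form of Wolff's two-ends reduction \cite{Wo}, and the use of a maximal family of independent bad events in Sect.~5 is familiar from \cite{ET}.

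\section{Surfaces and their profiles}

Let $\mathcal V$ be the space of real functions $c+G$ on $[0,\infty)$, where $c$ is a constant and $G$ is a symbol of order $-2$, that is, $|G^{(j)}(y)|\le C_j(1+y)^{-2-j}$ for all $j$. A \emph{profile} is a function $F\in\mathcal V$ with $\inf F>0$.

The metric \eqref{metric} then has $a(0)=0$, $a'(0)=1/F(0)$ and $a'>0$, and $a^2-1=-(1+y^2)^{-1}$ is a symbol of order $-2$ in $r$. These are the assumptions of \cite[Sect.~2]{ZZ}. If $F(0)=1$ and $F$ extends to a smooth even function, then $a$ is odd with $a'(0)=1$, and the surface is smooth at the tip. If the extension is real analytic, so is the surface.

The functions $G_n\in\mathcal V$ are even and satisfy $G_n(0)=0$ and $0\le G_n\le1$. Each of their symbol seminorms grows at most polynomially in $n$. Hence every $F_t$ in Theorem \ref{t2} is a profile, with the same cone angle as $F$.

\section{Asymptotics of the phase shifts}

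For real $0\le k<\lambda$ consider the radial equation
\begin{equation}\label{radial}
(a\partial_r)^2u=(k^2-\lambda^2a^2)u .
\end{equation}
Up to a factor it has one solution which is bounded at the tip. We take it real and define $\delta_k(\lambda)\in\R/\Z$ by
\[
u=C\cos\big(r\sqrt{\lambda^2-k^2}+\pi\delta_k(\lambda)\big)+o(1),\qquad r\to\infty .
\]
Other conventions change all $\delta_k$ by a common sign or constant, which does not affect our statements. The phase shifts are continuous in $\lambda$ and $F$, so the exceptional sets below are measurable.

For $0<x<1$ put $s=s(x)=\sqrt{1-x^2}$, $z=x/s$, and
\begin{equation}\label{psi}
\psi[F](x)=\frac s\pi\int_0^\infty\Big(\big(1-z^2/y^2\big)_+^{1/2}-1\Big)F(y)\,dy .
\end{equation}
Let $t\mapsto F_t$ be an affine map from $\R^D$ to $\mathcal V$. Let $\Omega$ be the open convex set where $F_t$ is a profile, and write $\psi_t=\psi[F_t]$. The next proposition is the standard turning point expansion (compare \cite[Proposition 2]{ZZ} and \cite[Chapter 11]{Ol}). We include a proof because we need the dependence of the remainder on the parameters.

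\begin{prop}\label{wkb}
Uniformly for $x=k/\lambda$ and $t$ in compact subsets of $(0,1)$ and $\Omega$, and for large real $k$,
\[
\delta_k(\lambda;t)=\lambda\psi_t(x)-\tfrac14+R(k,x,t)+O(k^{-2}),\qquad |R|+|\nabla_{x,t}R|=O(k^{-1}).
\]
\end{prop}

\begin{proof}
The function $v=a^{1/2}u$ satisfies
\[
v_{rr}=\big(k^2(y^{-2}-z^{-2})+V\big)v,\qquad V=a^{-1/2}(a^{1/2})_{rr}.
\]
Let $\zeta$ be the smooth increasing function of $r$ with $\zeta\zeta_r^2=z^{-2}-y^{-2}$ which vanishes at $y=z$. Put $g=\zeta_r^{1/2}$ and $W=gv$. Then
\[
W_{\zeta\zeta}=(-k^2\zeta+q)W,\qquad q=g^{-4}V+g_{\zeta\zeta}/g .
\]
On $\zeta\ge-1$ the function $q$ is smooth in $(\zeta,x,t)$ and independent of $k$. As $\zeta\to\infty$, $y$ and $g$ are elliptic symbols in $\zeta$ of orders $3/2$ and $-1/4$, and $V$ is a symbol of order $-6$, all depending smoothly on $(x,t)$. Hence $|q|+|\nabla_{x,t}q|=O(\langle\zeta\rangle^{-2})$.

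Set $\xi=k^{2/3}\zeta$, $\xi_0=-k^{2/3}$ and $p=k^{-4/3}q$. With primes denoting $\xi$-derivatives,
\begin{equation}\label{pint}
W''=(-\xi+p)W,\qquad\int_{\xi_0}^\infty(|p|+|\nabla_{x,t}p|)\langle\xi\rangle^{-1/2}d\xi=O(k^{-1}).
\end{equation}
Let $\cA(\xi)=\mathrm{Ai}(-\xi)$, $\cB(\xi)=\mathrm{Bi}(-\xi)$ and $E=\exp(\frac23(-\xi)_+^{3/2})$. We have $\cA=O(\langle\xi\rangle^{-1/4}E^{-1})$, $\cB=O(\langle\xi\rangle^{-1/4}E)$ and $\cA'\cB-\cA\cB'=1/\pi$. Write $W=c_1\cA+c_2\cB$ and $W'=c_1\cA'+c_2\cB'$. Then
\begin{equation}\label{vc}
c_1'=\pi p\cB W,\qquad c_2'=-\pi p\cA W .
\end{equation}

By \eqref{radial}, in the region $y<z$ the function $u^2$ is convex in the variable $\int dr/a$. It is bounded as this variable tends to $-\infty$, so it is positive and nondecreasing there. Thus $W'/W\ge-Ck^{-2/3}$ at $\xi_0$. As $\xi\to-\infty$ we have $\cA'/\cA\sim-\cB'/\cB\sim|\xi|^{1/2}$ and $\cA/\cB\sim\frac12E^{-2}$. Therefore, at $\xi_0$,
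\[
\frac{c_2}{c_1}=\frac{\cA}{\cB}\cdot\frac{\cA'/\cA-W'/W}{W'/W-\cB'/\cB}=O(E(\xi_0)^{-2}).
\]
Normalize $c_1(\xi_0)=1$ and integrate \eqref{vc} from $\xi_0$. Since $E$ is nonincreasing, \eqref{pint} shows that the resulting integral operator has norm $O(k^{-1})$ with respect to $\sup(|c_1|+E^2|c_2|)$. As $c_2(\xi_0)$ is exponentially small, the Neumann series gives
\[
c_1(\infty)=1+O(k^{-1}),\qquad c_2(\infty)=\pi R+O(k^{-2}),\qquad R=-\int_{\xi_0}^\infty p\cA^2d\xi .
\]
The bounds on $R$ follow from \eqref{pint}.

Finally, as $\xi\to\infty$, a constant multiple of $\xi^{1/4}W$ equals
\[
\cos\big(\tfrac23\xi^{3/2}-\tfrac\pi4+\arctan(c_2(\infty)/c_1(\infty))\big)+o(1).
\]
Since $k/z=\lambda s$, we have $\frac23\xi^{3/2}=\lambda sr+\pi\lambda\psi_t(x)+o(1)$, and the result follows.
\end{proof}

We call the family \emph{polynomial} if
\[
\psi_{t+u}(x)=\psi_t(x)+P_u(s(x)),
\]
where $u\mapsto P_u$ induces a linear isomorphism from $\R^D$ onto the polynomials of degree at most $D$ modulo constants. In Sect.~6 we check that \eqref{family} has this property. For such a family, with $s_k=s(k/\lambda)$ and $|\lambda'-\lambda|\le1$, Proposition \ref{wkb} gives, locally uniformly in the parameters,
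\begin{equation}\label{lin}
\delta_k(\lambda';t+u)=\delta_k(\lambda;t)+\lambda P_u(s_k)+O\big(|\lambda'-\lambda|+|u|/\lambda+\lambda^{-2}\big).
\end{equation}

\section{Nearby angular momenta}

In this section and the next we fix a polynomial family and $\epsilon_0\in(0,\frac14)$, and we write
\[
N=[\lambda],\qquad K=[\epsilon_0N,(1-\epsilon_0)N].
\]
Sums and counts run over integers, $\|\cdot\|$ is the distance to $\Z$, and $N$ is large. Constants in $\ll$ and $O(\cdot)$ may depend on the fixed data, but not on $\lambda$.

\begin{lem}\label{cs}
Let $x_k\in\R/\Z$ and $0<w\le1$. For finite sets of indices put $\cN_w(A)=\#\{(j,k)\in A^2:\|x_j-x_k\|\le w\}$. Then for every $\theta$, with an absolute constant,
\[
\#\{(j,k)\in A\times B:\|x_j-x_k-\theta\|\le w\}\ll\cN_w(A)^{1/2}\cN_w(B)^{1/2}.
\]
\end{lem}

\begin{proof}
Divide the circle into $\lceil1/w\rceil$ equal arcs. For a pair counted on the left, the arc containing either point determines the arc containing the other up to $O(1)$ choices. Now apply the Cauchy--Schwarz inequality to the numbers of points in the arcs.
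\end{proof}

\begin{prop}\label{near}
Let $0<\eta\le\frac1{10}$, $\nu=\eta^2/200$ and $D\ge3/\eta$. For almost every $t\in\Omega$ and all sufficiently large real $\lambda$,
\[
\#\{(j,k)\in K^2:\ 0<|j-k|\le N^{1-\eta},\ \|\delta_j-\delta_k\|\le N^{\nu-1}\}\le N^{1-\nu}.
\]
\end{prop}

We begin with some reductions. Since $D\ge3$ and $s'\neq0$, for each $x\in(0,1)$ the affine map $t\mapsto(\psi_t''(x),\psi_t'''(x))$ is onto $\R^2$. So the common zeros of $\psi_t''(x)$ and $\psi_t'''(x)$ form a submanifold of $(0,1)\times\R^D$ of dimension $D-1$, whose projection to $\R^D$ is null. It is therefore enough to work in a closed cube $U$ whose concentric double $2U$ lies in $\Omega$ and satisfies
\begin{equation}\label{nd}
|\psi_t''(x)|+|\psi_t'''(x)|\gg1,\qquad t\in2U,\quad\epsilon_0/2\le x\le1-\epsilon_0/2 .
\end{equation}

Put $\phi_k=\lambda\psi_t(k/\lambda)$ and $w=2N^{\nu-1}$, and call $(j,k)$ \emph{close} if $\|\phi_j-\phi_k\|\le w$. For an interval $J\subset K$ let
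\[
Z(J,H,\Delta)=\#\{(j,k)\in J^2:\ 0<|j-k|\le H,\ \|\phi_j-\phi_k\|\le\Delta\},
\]
and let $Z(J,H)=Z(J,H,w)$. We shall prove that for each $\lambda$
\begin{equation}\label{goal}
\meas\{t\in U:\ Z(K,N^{1-\eta})>N^{1-\nu}\}\ll N^{-2-\eta/8}.
\end{equation}
By Proposition \ref{wkb}, $\delta_k(\lambda';t)=\phi_k-\frac14+O(1/N)$ when $|\lambda'-\lambda|\le1/N$. Thus Proposition \ref{near} follows from \eqref{goal} for $\lambda=N+i/N$, $0\le i<N$, and the Borel--Cantelli lemma.

The first ingredient is a deterministic bound.

\begin{lem}\label{coarse}
If $t\in2U$, $|J|\le2L$, $1\le H\le\min(L,2N^{1-\eta})$ and $\Delta\ge1/N$, then
\[
Z(J,H,\Delta)\ll\Delta LH+LH^2/N+N(\Delta H)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume $\Delta\le\frac14$. For $1\le m\le H$ write $\phi_{k+m}-\phi_k=m\Gamma(k/\lambda)$, where $\Gamma(x)=(\lambda/m)(\psi_t(x+m/\lambda)-\psi_t(x))$. In $C^2$ we have $\Gamma=\psi_t'+O(N^{-\eta})$. By \eqref{nd} the relevant range of $x$, of length $O(L/N)$, splits into $O(1)$ pieces on each of which $\Gamma$ is monotone and either $|\Gamma'|\gg1$ or $|\Gamma''|\gg1$. On each piece the set $\{\|m\Gamma\|\le\Delta\}$ consists of $O(mL/N+1)$ intervals.

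If $|\Gamma'|\gg1$, each interval has length $O(\Delta/m)$. If $|\Gamma''|\gg1$, each has length $O((\Delta/m)^{1/2})$. In the latter case $|\Gamma'|$ is monotone, so every interval but one is at most $4\Delta$ times as long as the adjacent gap on the side where $|\Gamma'|$ is smaller. In both cases the total length is $O(\Delta L/N+(\Delta/m)^{1/2})$.

The number of $k$ is therefore $O(\Delta L+N(\Delta/m)^{1/2}+mL/N+1)$. The last term is absorbed by the second, and summing over $m$ proves the lemma.
\end{proof}

Next we choose a scale on which the close pairs are not concentrated. A \emph{frame} is a triple $(J,L,H)$ in which $1\le H\le L\le N$ are powers of two, $H\le2N^{1-\eta}$, and $J=[iL,(i+2)L]\cap K\ne\emptyset$ for an integer $i$. We put
\[
\ell=L/N,\qquad h=H/N,\qquad\gamma=(\ell h)^{1/2},
\]
so that $h\le\gamma\le\ell\le1$ and $\gamma\ll N^{-\eta/2}$.

For $t$ in the set in \eqref{goal}, \emph{select} a frame which maximizes $(LH)^{-\nu}Z(J,H)$, and write $Z=Z(J,H)$. Comparison with the largest frame gives
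\begin{equation}\label{big}
Z\ge N^{1-3\nu}.
\end{equation}
Comparison with smaller frames gives, for $T\ge1$ a power of two and for intervals $J'\subset J$ with $|J'|\le L$,
\begin{equation}\label{ends}
Z(J,H/T)\le T^{-\nu}Z,\qquad Z(J',H)\le(2|J'|/L)^\nu Z .
\end{equation}
In Lemma \ref{coarse} with $\Delta=w$, the first and third terms are $o(N^{1-3\nu})$, because $7\nu<\eta$. So \eqref{big} forces $\ell h^2\gg N^{-1-3\nu}$. Since $\gamma^3\ge\ell h^2$ and $h\gamma\ge(\ell h^2)^{3/4}$, a selected frame satisfies
\begin{equation}\label{size}
\gamma^{-3}\ll N^{1+3\nu},\qquad h\gamma\ge w .
\end{equation}

For real $k\in J$ put $\sigma(k)=(s(k/\lambda)-s_J)/\ell$, where $s_J$ is the value of $s(k/\lambda)$ at the left endpoint of $J$. Then $|\sigma|\ll1$ and $|\sigma'|\asymp1/L$. Let $d_0=[3/\eta]$. Call a polynomial $Q$ of degree at most $d_0$ \emph{normalized} if $Q(0)=0$ and the largest modulus of its coefficients is $1$.

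\begin{lem}\label{trans}
There is $c>0$, depending only on $\eta$ and $\epsilon_0$, with the following property. For a selected frame and any normalized $Q$, at least half of the pairs counted by $Z$ satisfy
\begin{equation}\label{tr}
|Q(\sigma(j))-Q(\sigma(k))|>cH/L .
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be a large power of two; the implied constants in this proof do not depend on it. Put $q=Q\circ\sigma$. By equivalence of norms on polynomials, there is $c_1>0$, depending on $T$ but not on $Q$, such that the set $Y$ of real $k\in J$ with $|Q'(\sigma(k))|\le c_1$ consists of at most $d_0$ intervals of length at most $L/T$. Choose $c$ so that $|q'|>cT/L$ outside $Y$.

Call a pair of real points \emph{flat} if \eqref{tr} fails. By the mean value theorem,
\begin{equation}\label{mvt}
\text{a flat pair at distance at least $H/T$ encloses a point of $Y$.}
\end{equation}
The $L/T$-neighbourhood $Y'$ of $Y$ in $J$ has at most $d_0$ components, each of length at most $3d_0L/T$. Call a pair counted by $Z$ \emph{exceptional} if $|j-k|\le H/T$, or if $j$ and $k$ lie in the same component of $Y'$. By \eqref{ends} there are $O(T^{-\nu}Z)$ exceptional pairs.

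If $H\le L/T$, then by \eqref{mvt} every flat pair counted by $Z$ is exceptional.

Suppose that $H>L/T$. Cut $J$ into at most $d_0$ intervals on which $q$ is monotone. Cut these further into \emph{cells}, the maximal intervals on which both $[k/H]$ and $[Lq(k)/(cH)]$ are constant. Any two points of a cell form a flat pair, so by \eqref{mvt} a cell either has length at most $H/T$ or lies in $Y'$. Hence a close pair of distinct integers in one cell is exceptional. Flat pairs at distance at most $H$ join a given cell to at most $9d_0$ cells. By Lemma \ref{cs}, the number of flat pairs counted by $Z$ is therefore
\[
\ll\sum_{\text{cells }C}\cN_w(C)\ll L+T^{-\nu}Z ,
\]
where the term $L$ accounts for the diagonal. For fixed $T$ we have $L\le2TN^{1-\eta}=o(Z)$, by \eqref{big}.

In both cases a sufficiently large $T$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Fix $\lambda$ and a frame satisfying \eqref{size}. We bound the measure of the set of $t$ for which it is selected. Let $d$ be the least integer with $\gamma^{d-1}\le1/N$. Then $2\le d\le2/\eta+2+o(1)$, so $d\le d_0\le D$.

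We define \emph{admissible} sequences $e_1,\dots,e_i$, $i\le d$, of pairs $(j,k)\in J^2$ with $0<|j-k|\le H$. Suppose $e_1,\dots,e_{i-1}$ is admissible. Fix a normalized $Q_i$ of degree at most $i$ with $Q_i(\sigma(j))=Q_i(\sigma(k))$ for each of these pairs. It exists because there are $i-1$ linear conditions on $i$ coefficients. The extension by $e_i$ is admissible if $e_i$ satisfies \eqref{tr} with $Q=Q_i$.

This definition does not involve $t$. If the frame is selected for $t$, then by Lemma \ref{trans} and \eqref{big} at least $(N^{1-3\nu}/2)^d$ admissible sequences of length $d$ consist of close pairs.

Take equally spaced concentric cubes $U=U_d\subset\dots\subset U_0=2U$ and put
\[
\mathcal M_i=\sum_{e_1,\dots,e_i\ \mathrm{admissible}}\meas\{t\in U_i:\ e_1,\dots,e_i\text{ are close}\},\qquad\mathcal M_0=\meas U_0 .
\]
Let $\Delta_i=\min(1,H\gamma^{i-1})$. The minimality of $d$ and \eqref{size} give $\Delta_i\ge h\gamma\ge w$. Given $e_1,\dots,e_{i-1}$, define $v\in\R^D$ by
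\[
\lambda P_v(s)=\Delta_i\frac LH\,Q_i\Big(\frac{s-s_J}\ell\Big)+\text{const}.
\]
Then $|v|\ll\Delta_iH^{-1}\ell^{1-i}\le(\gamma/\ell)^{i-1}\le1$. So there is a constant $\theta_0>0$ with $U_i\subset U_{i-1}+\theta v$ for $0\le\theta\le\theta_0$.

Along the segment $t+\theta v$ the differences $\phi_j-\phi_k$ belonging to $e_1,\dots,e_{i-1}$ are constant. The difference belonging to an admissible $e_i$ moves linearly, with speed $\asymp\Delta_i$. Hence $e_i$ is close for a set of $\theta\in[0,\theta_0]$ of measure $O(w/\Delta_i)$, and this set is empty unless $\|\phi_j-\phi_k\|\le C\Delta_i$ at $\theta=0$. Substituting $t+\theta v$ for $t$, averaging over $\theta$ and summing over the sequences, we obtain
\[
\mathcal M_i\ll\mathcal M_{i-1}\,\frac w{\Delta_i}\,\sup_{t\in2U}Z(J,H,C\Delta_i).
\]
Use the trivial bound $O(LH)$ if $\Delta_i=1$, and Lemma \ref{coarse} otherwise. Since $LH=N^2\gamma^2$, this gives
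\[
\mathcal M_i\ll\mathcal M_{i-1}\,N^{1+\nu}\gamma^2\Big(1+N^{-1}\gamma^{1-i}+N^{-1}\gamma^{-(i+3)/2}\Big).
\]

By \eqref{size} the bracket is $O(N^{3\nu})$ for $i\le3$ and $O(N^{3\nu}\gamma^{-1/2})$ for $i=4$. For $i\ge5$ its third term is at most its second, and the second is less than $1$ unless $i=d$. As $N^{-1}\gamma^{1-d}\ge1$, in every case
\[
\mathcal M_d\ll(N^{1+\nu}\gamma^2)^d\,N^{12\nu}\gamma^{-1/2}\,N^{-1}\gamma^{1-d}\le N^{(1+\nu)d+12\nu-2}\gamma^{3/2}.
\]
By Markov's inequality, the frame is selected on a set of measure
\[
O\big(N^{(4d+12)\nu-2}\gamma^{3/2}\big).
\]
There are $O(\log^2N)$ choices of $(L,H)$, and for each of them $O(1/\ell)=O(1/\gamma)$ choices of $J$. Since $\gamma^{1/2}\ll N^{-\eta/4}$ and $(4d+12)\nu\le\eta/10$, summing over the frames proves \eqref{goal}.
\end{proof}

\section{Separated angular momenta}

For a set $I$ of indices and a real $f\in C_c^\infty(\R)$ put
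\[
S_I^f(\omega)=\sum_{k\in I}\sum_{m\in\Z}f\big(N(\delta_k-\omega+m)\big),\qquad\omega\in\R/\Z .
\]
Its integral over $\R/\Z$ is $N^{-1}\#I\int f$. Fix real $f_1,\dots,f_n\in C_c^\infty(\R)$ and a $1$-Lipschitz function $\Phi$ with $\Phi(0)=0$. For $\mathbf I=(I_1,\dots,I_n)$ define
\[
E(\mathbf I)=\int\Phi(S_{I_1}^{f_1})\prod_{i=2}^nS_{I_i}^{f_i}\,d\omega-\int\Phi(S_{I_1}^{f_1})\,d\omega\ \prod_{i=2}^n\int S_{I_i}^{f_i}\,d\omega .
\]
This quantity is unchanged by a common rotation of all the points $\delta_k$.

Given $b,\eta>0$, fix for each $N$ a partition of $K$ into at most $2N^b$ intervals of length at most $N^{1-b}$, called \emph{blocks}. A collection of blocks is \emph{$\eta$-separated} if their mutual distances are at least $N^{1-\eta}$.

\begin{prop}\label{far}
Let $n\ge2$, $0<b\le1/(16n)$, $\kappa=\lceil3/b\rceil$, $D\ge64n\kappa$, and
\[
0<\eta\le\eta(n,b):=1/(256n\kappa).
\]
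For almost every $t\in\Omega$ and all sufficiently large real $\lambda$ there is a union of blocks $\cE$, consisting of at most $64n$ intervals of length $O(N^{1-\eta})$, such that
\[
\sum_{\mathbf I}|E(\mathbf I)|\ll N^{-1/16}.
\]
The sum is over the $\eta$-separated $n$-tuples of blocks outside $\cE$.
\end{prop}

\begin{proof}
Call $\mathbf I$ \emph{bad} if $|E(\mathbf I)|>N^{-1/8}$. We claim that, for almost every $t$ and all large $\lambda$, there are no $64$ bad tuples whose $64n$ blocks are $\eta$-separated.

Granting this, take a maximal collection of bad tuples all of whose blocks are $\eta$-separated. Let $\cE$ be the union of the blocks at distance less than $N^{1-\eta}$ from one of these blocks. No tuple in the sum is then bad, and there are $O(N^{nb})=O(N^{1/16})$ tuples. This gives the proposition.

To prove the claim, fix a closed cube $U$ with $2U\subset\Omega$, a value of $\lambda$, and $64$ tuples with $\eta$-separated blocks. Let $X$ be the set of $t\in U$ for which all $64$ are bad at some $\lambda'\in[N,N+1)$ with $|\lambda'-\lambda|\le N^{-2}$. It suffices to show that
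\begin{equation}\label{X}
\meas X\ll N^{-8}.
\end{equation}
Indeed, for each $N$ we need $N^2$ values of $\lambda$ and $O(N^{64nb})=O(N^4)$ choices of tuples, so the Borel--Cantelli lemma applies.

We first construct a perturbation which moves the $64n$ blocks independently. For each of these blocks $I$, let $s_I$ be the value of $s(k/\lambda)$ at its centre, and let $\theta_I,\beta_I$ be uniform in $[0,1]$, all independent. Let $P$ be the polynomial of degree less than $64n\kappa$ with
\[
\lambda P(s)\equiv\theta_I+\beta_IN^{1/2}(s-s_I)\pmod{(s-s_I)^\kappa}\qquad\text{for every }I .
\]
Explicitly $P=\sum_I\Pi_IT_I$, where $\Pi_I=\prod_{I'\ne I}(s-s_{I'})^\kappa$ and $T_I$ is the Taylor polynomial of degree $\kappa-1$ at $s_I$ of $(\theta_I+\beta_IN^{1/2}(s-s_I))/(\lambda\Pi_I)$. Since $|s_I-s_{I'}|\gg N^{-\eta}$, the coefficients of $P$ are $O(N^{-1/2+64n\kappa\eta})=O(N^{-1/4})$.

Let $u$ be the random vector with $P_u=P+\text{const}$, so that $|u|\ll N^{-1/4}$. For $k\in I$ we have $\lambda|s_k-s_I|^\kappa\ll N^{-2}$. Hence for $t\in2U$ formula \eqref{lin} gives, up to a common rotation,
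\begin{equation}\label{model}
\begin{gathered}
\delta_k(\lambda';t+u)=x_k+O(N^{-5/4}),\\
x_k:=\delta_k(\lambda;t)+\theta_I+\beta_IN^{1/2}(s_k-s_I),\qquad k\in I .
\end{gathered}
\end{equation}

Fix $t\in2U$ and one of the tuples $\mathbf I$. A tilde will mean that $\delta_k$ is replaced by $x_k$. Let $0\le f^+\in C_c^\infty$ equal $1$ near the supports of the $f_i$. By \eqref{model}, at $(\lambda',t+u)$ we have
\[
|E(\mathbf I)|\le Y_{\mathbf I}:=|\tilde E(\mathbf I)|+CN^{-1/4}\Big(1+\int\prod_{i=1}^n\tilde S_{I_i}^{f^+}d\omega\Big).
\]
The variable $Y_{\mathbf I}$ does not depend on $\lambda'$, and it involves only the $\theta_I,\beta_I$ of the blocks in $\mathbf I$. So the $64$ variables $Y_{\mathbf I}$ are independent. We show that $\Ex Y_{\mathbf I}\ll N^{-1/4}$.

Averaging over the $\theta_I$ shows that the last integral has expectation $\prod_i\int\tilde S^{f^+}_{I_i}=O(1)$. To treat $\tilde E$, let $g_1=\Phi(\tilde S_{I_1}^{f_1})$ and $g_i=\tilde S_{I_i}^{f_i}$ for $i\ge2$, all taken at $\theta_{I_i}=0$. Parseval's identity in the $\theta_{I_i}$ and the independence of the $\beta_{I_i}$ give
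\[
\Ex|\tilde E(\mathbf I)|^2=\sum_{\substack{p\in\Z^n\setminus0\\p_1+\dots+p_n=0}}\ \prod_{i=1}^n\Ex|\hat g_i(p_i)|^2
\le\sum_{i=2}^n\ \sup_{p\ne0}\Ex|\hat g_i(p)|^2\prod_{j\ne i}\Ex\|g_j\|_{L^2}^2 .
\]
For $p\ne0$, the $p$th Fourier coefficient of $\tilde S_I^f$ is $N^{-1}\hat f(-p/N)\sum_{k\in I}e^{-2\pi ipx_k}$. Since $|s_j-s_k|\gg|j-k|/N$, integration in $\beta_I$ gives
\[
\Ex\Big|\sum_{k\in I}e^{-2\pi ipx_k}\Big|^2\ll\sum_{j,k\in I}\min\Big(1,\frac{N^{1/2}}{|p||j-k|}\Big)\ll N^{1-b}\Big(1+\frac{N^{1/2}\log N}{|p|}\Big).
\]
It follows that $\Ex|\hat g_i(p)|^2\ll N^{-1/2}$ for $i\ge2$ and $p\neq0$. It also follows that $\Ex\|g_j\|_{L^2}^2\ll1$ for all $j$, where for $j=1$ we use $|\Phi(y)|\le|y|$. Hence $\Ex|\tilde E(\mathbf I)|^2\ll N^{-1/2}$ and $\Ex Y_{\mathbf I}\ll N^{-1/4}$.

Each $Y_{\mathbf I}$ thus exceeds $N^{-1/8}$ with probability $O(N^{-1/8})$. By independence, $\mathbb P(t+u\in X)\ll N^{-8}$ uniformly in $t\in2U$. Since $u$ does not depend on $t$, translation invariance gives $\meas X=\int_{2U}\mathbb P(t+u\in X)\,dt$. This proves \eqref{X}.
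\end{proof}

\section{The families of surfaces and the proofs of the theorems}

\begin{prop}\label{poly}
We have $\psi[1]=-x/2$, $\psi[G_1]=(s-1)/2$, and
\[
\psi[G_n]=\frac1{2\pi}B\Big(\frac32,\frac{n-1}2\Big)(s^n-s),\qquad n\ge2,
\]
where $B$ is the beta function. In particular, for every $D$ the family \eqref{family} with $t\in\R^D$ is polynomial.
\end{prop}

\begin{proof}
The first two formulas follow from $G_1=1-(1+y^2)^{-1}$ and the elementary integrals
\begin{gather*}
\int_0^\infty\big((1-z^2/y^2)_+^{1/2}-1\big)dy=-\frac{\pi z}2,\\
\int_z^\infty\frac{(1-z^2/y^2)^{1/2}}{1+y^2}\,dy=\frac\pi2\big(\sqrt{1+z^2}-z\big)=\frac{\pi(1-x)}{2s}.
\end{gather*}
For $n\ge2$ the substitution $v=(1+y^2)^{-1}$ gives
\[
\frac s\pi\int_z^\infty(1-z^2/y^2)^{1/2}G_n\,dy=\frac1{2\pi}\int_0^{s^2}(s^2-v)^{1/2}v^{(n-3)/2}dv=\frac{s^n}{2\pi}B\Big(\frac32,\frac{n-1}2\Big).
\]
The term subtracted in \eqref{psi} is $s$ times the value of this expression at $s=1$.
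\end{proof}

Fix a countable set $\mathcal D$ of nonnegative functions in $C_c^\infty(\R)$ such that every nonnegative $f\in C_c(\R)$ is a uniform limit of elements of $\mathcal D$ which are bounded by $\sup f$ and supported in a common interval. Below, Propositions \ref{near} and \ref{far} are used only for rational $\epsilon_0$ and for countably many choices of the other data. We discard the union of the corresponding null sets.

\begin{proof}[Proof of Theorem \ref{t1}]
We use Proposition \ref{far} with $n=2$, $\Phi(y)=y$, $b=1/32$ and $\eta=\eta(2,b)=1/49152$, and Proposition \ref{near} with $\eta/2$ in place of $\eta$. Both apply because $D\ge6/\eta=294912$.

Given $\epsilon$, take $\epsilon_0<\epsilon$. For large $\lambda$ the set $K'=\{k:\epsilon<k/\lambda<1-\epsilon\}$ lies in $K$. Put
\[
\mu_\lambda(f)=\frac1N\sum_{j\ne k\in K'}\sum_{m\in\Z}f\big(N(\delta_j-\delta_k+m)\big).
\]
First let $f(y)=\int f_1(y+v)f_2(v)\,dv$ with $f_1,f_2\in\mathcal D$. For two blocks $I,I'$,
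\[
\frac1N\sum_{j\in I,\,k\in I'}\sum_mf\big(N(\delta_j-\delta_k+m)\big)=\int S_I^{f_1}S_{I'}^{f_2}\,d\omega .
\]
Choose $C\ge1$ with $\supp f\subset[-C,C]$, and a function $f^+$ of the same form as $f$ with $f^+\ge1$ on $[-C,C]$. Let $K^*$ be the union of the blocks whose integers lie in $K'$ and which avoid the sets $\cE$ for $f$ and for $f^+$. Then $K'\setminus K^*$ consists of $O(1)$ intervals of length $O(N^{1-\eta})$.

By Proposition \ref{far}, the separated pairs of blocks in $K^*$ contribute $(1-2\epsilon)^2\int f+o(1)$ to $\mu_\lambda(f)$. By Proposition \ref{near}, the other pairs $j\ne k$ in $K^*$ contribute $o(1)$. The same holds for $f^+$, so $\cN_{C/N}(K^*)\ll N$ for the points $\delta_k$. Proposition \ref{near} and Lemma \ref{cs} give $\cN_{C/N}(K'\setminus K^*)=o(N)$. By Lemma \ref{cs} again, the pairs with an index outside $K^*$ contribute $o(1)$. Thus
\begin{equation}\label{mu}
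\mu_\lambda(f)\longrightarrow(1-2\epsilon)^2\int f .
\end{equation}

We have also shown that $\cN_{C/N}(K')\ll N$. By Lemma \ref{cs}, the $\mu_\lambda$-measure of a unit interval is therefore bounded uniformly in the interval and in large $\lambda$. By approximation, \eqref{mu} extends to all $f\in\mathcal S(\R)$, and the convergence is uniform over the dilates $f(c\,\cdot)$ with $c$ in a compact subset of $(0,\infty)$. Since $M_\epsilon/N\to1-2\epsilon$,
\[
\rho_\lambda^\epsilon(f)=\sum_{m\in\Z}f(M_\epsilon m)+\frac N{M_\epsilon}\,\mu_\lambda\Big(f\Big(\frac{M_\epsilon}N\,\cdot\Big)\Big)\longrightarrow f(0)+\int f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If we freeze the $t_n$ with $n>D$, the remaining parameters form a polynomial family. By Fubini's theorem, the conclusions of Propositions \ref{near} and \ref{far} therefore hold almost surely, however large a $D$ they require.

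Let $f\in\mathcal D$ with $f\le1$, and write $\chi_k=S^f_{\{k\}}$. For large $N$ we have $0\le\chi_k\le1$. We first prove that
\begin{equation}\label{gen}
\int\prod_{k\in K}(1-\chi_k)\,d\omega\longrightarrow e^{-\mu},\qquad\mu=(1-2\epsilon_0)\int f .
\end{equation}
Omitting $o(N)$ indices changes the left side by $o(1)$.

Fix $n_0\ge2$ and put
\[
b_1=1/(16n_0),\qquad\eta_1=\eta(n_0,b_1),\qquad b_2=\eta_1/2,\qquad\eta_2=\eta(n_0,b_2).
\]
Divide $K$ into $\lceil N^{b_2}\rceil$ equal \emph{large} blocks, and each of these into $\lceil N^{b_1-b_2}\rceil$ equal \emph{small} blocks. Fix $f^+\in C_c^\infty$ with $0\le f^+\le1$ and $f^+=1$ on $\supp f$. For each $2\le n\le n_0$ we apply Proposition \ref{far} twice:
\begin{itemize}
\item[(a)] to the small blocks, with $b_1$, $\eta_1$, all $f_i=f$ and $\Phi(y)=y$;
\item[(b)] to the large blocks, with $b_2$, $\eta_2$, all $f_i=f^+$ and $\Phi(y)=(y-1)_+$.
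\end{itemize}
Discard the large blocks which meet one of the resulting sets $\cE$. For each remaining large block $B$, let $B'$ be the union of its small blocks at distance at least $N^{1-\eta_1}$ from all other large blocks. The sets $B'$ contain all but $O(N^{1-\eta_2}+N^{b_2+1-\eta_1})=o(N)$ of the integers in $K$. Put
\[
X_B=\sum_{k\in B'}\chi_k,\qquad V_B=1-\prod_{k\in B'}(1-\chi_k),\qquad S_B=S_B^{f^+}.
\]
If $m\ge1$ of the $\chi_k(\omega)$, $k\in B'$, are nonzero, then $X_B-V_B\le X_B-\max_{k\in B'}\chi_k\le m-1$ and $S_B\ge m$. Hence
\begin{equation}\label{XV}
0\le V_B\le X_B\le S_B,\qquad X_B-V_B\le(S_B-1)_+ .
\end{equation}
Moreover, Proposition \ref{near} with $\eta=b_2$ gives
\begin{equation}\label{crowd}
\sum_B\int(S_B-1)_+\,d\omega\ll\frac1N\sum_B\#\{j\ne k\in B:\|\delta_j-\delta_k\|\le C/N\}=o(1).
\end{equation}

We claim that for $1\le n\le n_0$
\begin{equation}\label{mom}
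\sum_{B_1,\dots,B_n\ \mathrm{distinct}}\int V_{B_1}\cdots V_{B_n}\,d\omega\longrightarrow\mu^n .
\end{equation}
For $n=1$ this follows from \eqref{XV} and \eqref{crowd}. Let $n\ge2$. Small blocks in different sets $B'$ are $\eta_1$-separated, so (a) gives
\[
\sum_{B_1,\dots,B_n\ \mathrm{distinct}}\Big|\int\prod_iX_{B_i}\,d\omega-\prod_i\Big(\frac{\#B_i'}N\int f\Big)\Big|=o(1).
\]
Thus \eqref{mom} holds with $X$ in place of $V$. It also follows that the tuples which are not $\eta_2$-separated contribute $o(1)$, for $X$ and hence for $V$. For the remaining tuples, \eqref{XV} gives
\[
0\le\prod_iX_{B_i}-\prod_iV_{B_i}\le\sum_i(S_{B_i}-1)_+\prod_{j\ne i}S_{B_j}.
\]
By (b), the integral of the right side, summed over the $\eta_2$-separated tuples, is at most
\[
n\Big(\sum_B\int(S_B-1)_+\,d\omega\Big)\Big(\sum_B\int S_B\,d\omega\Big)^{n-1}+o(1).
\]
This is $o(1)$ by \eqref{crowd}, which proves \eqref{mom}.

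Let $\Sigma_n$ be the $n$th elementary symmetric function of the numbers $V_B\in[0,1]$. Then \eqref{mom} says that $\int\Sigma_n\,d\omega\to\mu^n/n!$. The Bonferroni inequalities give
\[
\Big|\prod_B(1-V_B)-\sum_{n<n_0}(-1)^n\Sigma_n\Big|\le\Sigma_{n_0}.
\]
So every limit point of the left side of \eqref{gen} lies within $2\mu^{n_0}/n_0!$ of $e^{-\mu}$. Letting $n_0\to\infty$ proves \eqref{gen}.

The indices outside $K$ change the integral in \eqref{gen} by $O(\epsilon_0)$. Letting $\epsilon_0\to0$, we find
\[
\Lambda_\lambda(f):=\int\prod_{0\le k<\lambda}\big(1-S^f_{\{k\}}\big)\,d\omega\longrightarrow e^{-\int f}.
\]
For compactly supported $f,f'$ with values in $[0,1]$ and for large $\lambda$, we have $|\Lambda_\lambda(f)-\Lambda_\lambda(f')|\le2\|f-f'\|_{L^1}$. The limit therefore holds for all step functions with values in $[0,1]$, and it is unchanged if the scale $N$ is replaced by $M$.

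Take $f=\sum_i(1-z_i)\mathbf 1_{A_i}$ with $0\le z_i\le1$. We see that the joint generating function of the counts in (i) tends to $\prod_ie^{-(1-z_i)|A_i|}$. This proves (i).

Let $g_1/M,\dots,g_M/M$ be the gaps. By (i) with $q=1$, $A_1=[0,L]$ and $m_1=0$,
\[
\frac1M\sum_{i=1}^M(g_i-L)_+\longrightarrow e^{-L},\qquad L>0 .
\]
The left side is convex in $L$ and the limit is differentiable, so the right derivatives converge. This says that $M^{-1}\#\{i:g_i>L\}\to e^{-L}$, which is (ii).
\end{proof}

\begin{rem}
Let $G$ be a symbol of order $-2$, and let $D$ be as in Theorem \ref{t1}. Then $G^t=G+t_1(G_1-1)+\sum_{n=2}^Dt_nG_n$ is also a symbol of order $-2$. For fixed $\beta\ne0$, an invertible linear change of $(\alpha,t)$ turns $-2\alpha-\beta G^t$ into $-2\alpha-\beta G+\sum t_nG_n$. So by Theorem \ref{t1} and Fubini's theorem, for almost every $t$ the limit \eqref{pc} holds for almost every surface in the two-parameter family $-2\alpha-\beta G^t$.
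\end{rem}

We end by showing that the passage from $G$ to $G^t$ cannot be omitted in general. Let $G=1-G_1-2G_2=(1-y^2)/(1+y^2)^2$, so that $|G|\le1$. By Proposition \ref{poly},
\[
\psi[A+\beta G]=-\tfrac12Ax+\tfrac12\beta(x^2-x).
\]
This has the form $\alpha x+\beta\Phi(x)$ with $\Phi''\ne0$, which is the hypothesis \cite[(5.1)]{ZZ} under which convergence along sparse sequences is proved there.

\begin{prop}\label{counter}
For each $\epsilon\in(0,\frac12)$ there is $C_\epsilon$ such that \eqref{pc} fails for the profile $A+\beta G$, for almost every $(A,\beta)$ with $A\ge1$ and $C_\epsilon/A<\beta<A/2$.
\end{prop}

\begin{proof}
Rescaling $r$ in \eqref{radial} shows that $\delta_k(\lambda)$ for $A+\beta G$ equals $\delta_{Ak}(A\lambda)$ for $1+(\beta/A)G$. Put $\vartheta=(A+\beta)/2$, and apply Proposition \ref{wkb} to the family $1+tG$, $|t|\le\frac12$. For large $\lambda$ we get
\[
\Big\|\delta_k(\lambda)+\vartheta k-\frac{\beta k^2}{2\lambda}+\frac14\Big\|\le\frac C{A\lambda},\qquad\epsilon<k/\lambda<1-\epsilon,
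\]
with $C$ depending only on $\epsilon$.

For almost every $\vartheta$ there are integers $q\to\infty$ with $q\|q\vartheta\|\to0$. At $\lambda=\beta q/2$, every $\delta_j-\delta_k$ then lies within $(2C/A+o(1))/\lambda$ of $q^{-1}\Z$. Take $C_\epsilon=12C$. For large $q$ the numbers $\lambda(\delta_j-\delta_k+m)$ lie within $\beta/6$ of $(\beta/2)\Z$. Along this sequence of energies, $\rho^\epsilon_\lambda$ therefore gives no mass to the fixed interval $(1-2\epsilon)\cdot(\beta/5,3\beta/10)$.
\end{proof}

\end{document}
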